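# Optical clock transitions of second and arbitrary order at telecommunication wavelength in radio-frequency-dressed Tm³⁺:YAlO₃

Claude

*Autonomous unpublished manuscript*

## Abstract

Optical clock points were recently predicted for the 1451 nm transition of Tm³⁺:YAlO₃. At the best of them, the field gradient of the transition frequency vanishes and a curvature of 8.9 Hz/G² remains. Using the same spin Hamiltonians, we show that no static field reduces the curvature below 2.9 Hz/G², and that a radio-frequency (rf) field removes this limit. Within a rotating-wave approximation, two weak tones give 1.4 Hz/G². A third tone cancels the gradient and the entire curvature tensor, and we give the operating point explicitly. Without this approximation, we prove that a periodic rf field can cancel all field derivatives up to any prescribed order, in all three directions and for both magnetically inequivalent sites at once. The bias fields that allow this form the interior of an explicit convex region, outside of which no periodic magnetic drive cancels even the gradient.

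## I. Introduction

Rare-earth ions in crystals are candidates for quantum memories and single-photon sources, and their coherence is often limited by magnetic noise. A standard remedy is to choose a field at which the transition frequency is stationary [1]. This idea has been extended from spin transitions to optical ones [2], including those of thulium-doped garnets [3,4]. The remaining magnetic dephasing is then governed by S2, the largest absolute eigenvalue of the Hessian of the transition frequency.

Tm³⁺:YAlO₃ has a zero-phonon line at 1451 nm, between the lowest Stark levels Y1 of ³F₄ and X1 of ³H₄. Karyath *et al.* [5] measured the spin Hamiltonians of both levels and located the clock points numerically. Their smallest curvature is S2 = 8.9 Hz/G², at 30.88 mT. To our knowledge, this is the best value predicted for the transition.

Oscillating fields have been used to reduce field sensitivity in other systems. Zanon-Willette *et al.* proposed dressing the nuclear spins of optical lattice clocks [6]. Closest to our explicit scheme are the works of Sárkány *et al.* [7] and of Kazakov and Schumm [8]. The latter cancel two derivatives of the ⁸⁷Rb clock frequency with respect to a single variable, the trapping-field magnitude. Driven sweet spots have also been studied for superconducting qubits [9], including beyond first order [10], and for magnetic molecules [11].

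A low-symmetry crystal poses a harder problem. The noise is a vector, so three gradient and six Hessian components must vanish together, and every drive acts on two levels with different anisotropic tensors. Here we solve this problem and its extension to all orders. The work is theoretical, and all numbers follow from the parameters of Ref. [5] by the algebra shown.

Sections II and III introduce the Hamiltonian and its parameters. Section IV derives the limit for static fields. Section V presents the driven clock transitions and their limitations, and Sec. VI concludes. Derivations and proofs are collected in the Appendices.

## II. Spin Hamiltonian

Each level $l\in\{X,Y\}$ is an electronic singlet carrying the nuclear spin $I=1/2$ of ¹⁶⁹Tm. Its effective Hamiltonian is [5]

$$
H_l/h=-\mathbf B^{\mathsf T}\mathbf K_l\mathbf B+\mathbf B^{\mathsf T}\boldsymbol\Gamma_l\mathbf I ,\qquad
\mathbf K_l=\frac{g_{J,l}\,\mu_B}{2|A_l|}\,(\boldsymbol\Gamma_l-\gamma_0\mathbb 1). \tag{1}
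$$

Here $\boldsymbol\Gamma_l$ is the enhanced nuclear Zeeman tensor in frequency units, $\mathbf K_l$ is the quadratic Zeeman tensor, and $\gamma_0=3.53$ MHz/T. We define $\mathbf Q=\mathbf K_Y-\mathbf K_X$ and write the field as

$$
\mathbf B(t)=\mathbf B_0+\mathbf B_{\rm rf}(t)+\boldsymbol\delta ,
$$

where $\mathbf B_0$ is the bias, $\mathbf B_{\rm rf}$ has zero time average, and $\boldsymbol\delta$ is a quasi-static fluctuation.

For a drive of period $T$, the spin propagator $U_l$ over one period has eigenvalues $e^{\mp i\pi Tw_l(\boldsymbol\delta)}$ [12]. We require them to be distinct at $\boldsymbol\delta=0$, so that $w_l$ is analytic there. We select one Floquet state in each level and absorb this choice in the sign of $w_l$. The optical frequency is then

$$
\nu(\boldsymbol\delta)=\text{const}+(\mathbf B_0+\boldsymbol\delta)^{\mathsf T}\mathbf Q\,(\mathbf B_0+\boldsymbol\delta)+\tfrac12\left[w_X(\boldsymbol\delta)-w_Y(\boldsymbol\delta)\right]. \tag{2}
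$$

The term $\overline{\mathbf B_{\rm rf}^{\mathsf T}\mathbf Q\mathbf B_{\rm rf}}$ does not depend on $\boldsymbol\delta$ and is included in the constant.

We speak of a **clock transition of order $N$** if $\nu(\boldsymbol\delta)-\nu(0)=O(|\boldsymbol\delta|^{N+1})$. Ordinary clock points have $N=1$, and $N=2$ means that the gradient and S2 both vanish.

## III. Crystal and site symmetry

Site symmetry makes the $c$ axis a principal axis of all tensors. The principal axis $y$ lies in the $ab$ plane, at an angle $\alpha_l$ from $a$ for site 1 and $-\alpha_l$ for site 2. Unless stated otherwise, we consider site 1. Table I lists the input parameters.

**Table I.** Parameters from Ref. [5], with the principal values $\gamma$ of $\boldsymbol\Gamma_l$ in MHz/T. The last column uses $\mu_B/h=13996.2$ MHz/T.

| Level | $\gamma_c$ | $\gamma_y$ | $\gamma_z$ | $\alpha$ | $g_J$ | $A/h$ (MHz) | $g_J\mu_B/2\lvert A\rvert$ (T⁻¹) |
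|---|---|---|---|---|---|---|---|
| X1 | 24.30 | 8.66 | 50.44 | −35.08° | 0.80 | −465.54 | 12.0258 |
| Y1 | 22.98 | 8.23 | 50.05 | 61.52° | 1.25 | −430.05 | 20.3410 |

Equation (1) then gives, in MHz/T²,

$$
Q_{aa}=525.2,\quad Q_{bb}=-109.1,\quad Q_{ab}=-592.9,\quad Q_{cc}=145.9 .
$$

The eigenvalues of $\mathbf Q$ are $880.4$, $-464.3$ and $145.9$ MHz/T². Note that 100 MHz/T² = 1 Hz/G².

## IV. Static optical clock transitions

Without a drive, $w_l=\pm|\boldsymbol\Gamma_l\mathbf B|$. This function is homogeneous of degree one in $\mathbf B$, so its Hessian annihilates $\mathbf B$. At any field $\mathbf B_0=B_0\hat{\mathbf n}\neq0$, the Hessian of Eq. (2) therefore satisfies $\mathbf H_\nu\hat{\mathbf n}=2\mathbf Q\hat{\mathbf n}$. Hence

$$
\mathrm{S2}\ \ge\ 2|\mathbf Q\hat{\mathbf n}|\ \ge\ 2.9\ \text{Hz/G}^2 \tag{3}
$$

for all four spin components of the line. No search over static fields can therefore gain much more than a factor of three over Ref. [5].

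## V. Driven optical clock transitions

### A. Cancellation of the curvature with three tones

We place $\hat{\mathbf n}$ in the $ab$ plane, let $\hat{\mathbf s}=\hat{\mathbf c}\times\hat{\mathbf n}$, and apply

$$
\mathbf B_{\rm rf}=B_L\hat{\mathbf n}\cos 2\pi f_Lt+\hat{\mathbf c}\,\left[B_X\sin2\pi f_Xt+B_Y\sin 2\pi f_Yt\right]. \tag{4}
$$

For each level we define

$$
r_l=|\boldsymbol\Gamma_l\hat{\mathbf n}|,\qquad \epsilon_l=r_lB_0,\qquad \mathbf v_l=\boldsymbol\Gamma_l^2\hat{\mathbf n}/r_l,\qquad \mathbf P_l=\boldsymbol\Gamma_l^2-\mathbf v_l\mathbf v_l^{\mathsf T}.
$$

The bare splitting $\epsilon_l$ has gradient $\mathbf v_l$ and Hessian $\mathbf P_l/\epsilon_l$.

The longitudinal tone is treated exactly in its amplitude. It multiplies the Hessian of the splitting by

$$
\xi_l=J_0^2(\mu_l)-2\lambda_l^2\sum_{k\ge1}\frac{J_k^2(\mu_l)}{k^2-\lambda_l^2},\qquad \lambda_l=\frac{\epsilon_l}{f_L},\qquad \mu_l=\frac{r_lB_L}{f_L}, \tag{5}
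$$

where the $J_k$ are Bessel functions.

The tone at $f_l$ is weak and lies just below $\epsilon_l$. We treat it in the rotating-wave approximation (RWA), with

$$
\Delta_l=\epsilon_l-f_l,\qquad \Omega_l=\tfrac12\gamma_{l,c}B_lJ_0(\mu_l),\qquad \kappa_l=\frac{\Delta_l}{\sqrt{\Delta_l^2+\Omega_l^2}} .
$$

It is convenient to introduce

$$
p_l=\frac{\kappa_l}{4\epsilon_l},\qquad \zeta_l=\frac{\epsilon_l(1-\kappa_l^2)}{\Delta_l},\qquad \mathbf M=\mathbf Q+p_X\boldsymbol\Gamma_X^2-p_Y\boldsymbol\Gamma_Y^2 .
$$

For the dressed Y1↑ ↔ X1↑ transition, Appendix A yields

$$
\nabla\nu=2\mathbf M\mathbf B_0, \tag{6}
$$

$$
\tfrac12\mathbf H_\nu=\mathbf Q+p_X\left(\xi_X\mathbf P_X+\zeta_X\mathbf v_X\mathbf v_X^{\mathsf T}\right)-p_Y\left(\xi_Y\mathbf P_Y+\zeta_Y\mathbf v_Y\mathbf v_Y^{\mathsf T}\right). \tag{7}
$$

The cancellation proceeds in three steps.

1. We solve $\mathbf M\hat{\mathbf n}=0$, two linear equations for $p_X$ and $p_Y$. This removes the gradient and fixes $\kappa_l=4p_lr_lB_0$, which must be less than one.

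2. We set $\zeta_l=1$ by choosing
$$
f_l=\kappa_l^2\epsilon_l,\qquad \Omega_l=\epsilon_l(1-\kappa_l^2)^{3/2}/\kappa_l . \tag{8}
$$
Equation (7) becomes
$$
\tfrac12\mathbf H_\nu=\mathbf M-p_X(1-\xi_X)\mathbf P_X+p_Y(1-\xi_Y)\mathbf P_Y. \tag{9}
$$
Every term now annihilates $\hat{\mathbf n}$, which removes the obstruction behind Eq. (3).

3. Only the $ss$ and $cc$ elements remain. Setting them to zero gives two linear equations for $\xi_X$ and $\xi_Y$, which we meet by adjusting $B_L$ and $f_L$.

### B. Operating point

We orient the bias at $\phi=32.4^\circ$ from the $a$ axis. Table II gives the tensors for this direction.

**Table II.** Tensor elements in the frame $(\hat{\mathbf n},\hat{\mathbf s},\hat{\mathbf c})$. The units are (MHz/T)² for $\boldsymbol\Gamma_l^2$ and $\mathbf P_l$, and MHz/T² for $\mathbf Q$ and $\mathbf M$. Additional digits are kept so that the cancellations can be checked.

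| | $nn$ | $ns$ | $ss$ | $cc$ |
|---|---|---|---|---|
| $\boldsymbol\Gamma_X^2$ | 2181.98 | 873.60 | 437.21 | 590.49 |
| $\boldsymbol\Gamma_Y^2$ | 644.93 | −1036.16 | 1927.81 | 528.08 |
| $\mathbf Q$ | −193.37 | −539.41 | 609.42 | 145.86 |
| $\mathbf P_X$ | 0 | 0 | 87.44 | 590.49 |
| $\mathbf P_Y$ | 0 | 0 | 263.09 | 528.08 |
| $\mathbf M$ | 0 | 0 | 6.21 | 72.00 |

Step 1 gives $p_X=0.194116$ MHz⁻¹ and $p_Y=0.356920$ MHz⁻¹. Thus $\kappa_X=36.270\,B_0/\mathrm T$ and $\kappa_Y=36.257\,B_0/\mathrm T$. Both reach one at 27.6 mT, which reproduces the static clock point at (27.58 mT, 32.4°) of Ref. [5]. We choose $B_0=26.20$ mT, so that $\kappa_l\simeq0.95$.

Without the longitudinal tone, $\xi_l=1$ and $\mathbf H_\nu=2\mathbf M$. Two tones from a single coil along $c$, with $B_X=3.20$ mT and $B_Y=1.86$ mT, then give

$$
\mathrm{S2}=1.4\ \text{Hz/G}^2 .
$$

This is one sixth of the best value in Ref. [5] and half of the bound (3).

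Step 3 requires

$$
\begin{aligned}
87.44\,p_X(1-\xi_X)-263.09\,p_Y(1-\xi_Y)&=6.21,\\
590.49\,p_X(1-\xi_X)-528.08\,p_Y(1-\xi_Y)&=72.00,
\end{aligned}
$$

which gives $\xi_X=0.2609$ and $\xi_Y=0.9325$. Appendix B verifies that a single longitudinal tone produces both values. The resulting parameters are listed in Table III.

**Table III.** Second-order clock point in the RWA, at $B_0=26.20$ mT, $\theta=90^\circ$ and $\phi=32.4^\circ$. Equations (6) and (7) both vanish here.

| Tone | Direction | Amplitude (mT) | Frequency (MHz) |
|---|---|---|---|
| L | $\hat{\mathbf n}$ | 17.8 | 1.389 |
| X | $\hat{\mathbf c}$ | 3.51 | 1.105 |
| Y | $\hat{\mathbf c}$ | 1.91 | 0.600 |

The transition remains strongly allowed. The quantization axes of the two levels differ by 63°, giving a squared spin overlap of 0.73, and the dressing admixes only 2.5% of the opposite spin state.

The leading residual shift is cubic and smaller than $(0.6\ \text{Hz/G}^3)|\boldsymbol\delta|^3$ (Appendix B). At the best static point, the shift reaches $\tfrac12(8.9\ \text{Hz/G}^2)|\boldsymbol\delta|^2$. The worst-case shift is thus reduced about 7-fold at 1 G and about 70-fold at 0.1 G.

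### C. Clock transitions of arbitrary order

The cubic and higher terms can be removed as well. Let $\mathcal K$ be the convex set of bias fields for which

$$
4\mathbf Q\mathbf B_0=\boldsymbol\Gamma_Y\mathbf m_Y-\boldsymbol\Gamma_X\mathbf m_X \tag{10}
$$

has a solution with $|\mathbf m_X|,|\mathbf m_Y|\le1$. Its interior consists of the fields for which both inequalities can be made strict. The following statement is exact for the Hamiltonian (1) and is proved in Appendix C.

**Theorem.** *Let $N\ge2$.*

*(a) Outside $\mathcal K$, no periodic drive produces a clock transition, even of first order.*

*(b) At every $\mathbf B_0$ in the interior of $\mathcal K$, some periodic, piecewise constant drive of zero mean produces a clock transition of order $N$.*

*(c) If $\mathbf B_0=0$, or if Eq. (10) has a solution with $|\mathbf m_l|<1$ and $\mathbf m_l\parallel\boldsymbol\Gamma_l\mathbf B_0$, the drive amplitude can be kept below any prescribed $B_{\max}>0$.*

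*(d) If the hypothesis of (b) or (c) holds for both sites, a single drive achieves the corresponding conclusion for both.*

The eigenvalues of $\mathbf Q$ and $\boldsymbol\Gamma_l$ confine $\mathcal K$ to fields of at most about 81 mT along $c$ and 54 mT in the $ab$ plane. Magnetic driving therefore cannot move these clock transitions to the tesla range.

A static clock point $\mathbf B^*$ solves Eq. (10) with unit vectors $\mathbf m_l\parallel\boldsymbol\Gamma_l\mathbf B^*$. Part (c) thus applies to every field $\kappa\mathbf B^*$ with $|\kappa|<1$. Each isolated clock point of the Y1–X1 line in Ref. [5] is the end of a segment of fields that admit clock transitions of every order.

Part (d) applies, for example, along the $b$ axis. The $(ab,bb)$ elements of $\boldsymbol\Gamma_X^2$ and $\boldsymbol\Gamma_Y^2$ are $(1161.3,\,1728.6)$ and $(-1021.6,\,621.9)$ (MHz/T)². The equation $\mathbf M\hat{\mathbf b}=0$ gives $p_X=0.1930$ MHz⁻¹ and $p_Y=0.3609$ MHz⁻¹ for both sites. Hence $|\mathbf m_X|=32.1\,B_0/\mathrm T$ and $|\mathbf m_Y|=36.0\,B_0/\mathrm T$. For any $B_0<27.7$ mT along $b$, all ions can be protected to any order by an arbitrarily weak drive.

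The proof requires only that the tensors $\boldsymbol\Gamma$ be invertible and have pairwise distinct squares. It is therefore insensitive to measurement uncertainties. In particular, the zero-bias case holds for any other thulium-doped crystal described by Eq. (1) with such tensors.

### D. Limitations

These results concern the sensitivity to slow field fluctuations, and we do not predict a coherence time. Noise near the drive frequencies or the dressed splittings, rf heating, and excitation of the host nuclei are not included. The theorem establishes existence and does not supply a short waveform. Its period may be long for large $N$ or small $B_{\max}$, and the noise must be slow on that scale.

The explicit scheme requires $|\mathbf v_l\cdot\boldsymbol\delta|\ll\Delta_l$, that is, $|\boldsymbol\delta|\ll14$ G. It loses its advantage for fluctuations of several gauss. It also requires a stable drive, since a relative change of $10^{-4}$ in $B_L$ shifts the line by about 6 Hz.

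Finally, Table III needs calibration. Besides the RWA corrections of Appendix B, the fitted diagonal elements of $\mathbf Q$ differ from the rates of 559, −93 and 172 MHz/T² measured directly along $a$, $b$ and $c$ [5]. With those rates, the two-tone curvature becomes 1.7 Hz/G² and the bound (3) becomes 3.4 Hz/G². Step 3 still has a solution, but with $B_L/B_0\approx1.7$ instead of 0.68.

## VI. Conclusions

The curvature of the 1451 nm transition of Tm³⁺:YAlO₃ cannot fall below 2.9 Hz/G² in a static field, but it can be cancelled by driving the thulium nuclear spin. We have given a three-tone operating point at which the gradient and the full Hessian vanish in the RWA. We have also proved that clock transitions of every order exist throughout the interior of the region allowed by Eq. (10). Unlike a photon echo, this protection needs no optical refocusing pulses, which makes it of interest for single-photon emission as well as for storage. The two-tone scheme requires one additional coil and would be a natural first test.

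## Appendix A: Perturbation theory for the dressed levels

We drop the level index and take the spin axis $z$ along $\boldsymbol\Gamma\hat{\mathbf n}$. With the longitudinal tone alone, the spin Hamiltonian is

$$
H/h=\left(\epsilon+\mathbf v\cdot\boldsymbol\delta+rB_L\cos2\pi f_Lt\right)I_z+\mathbf d\cdot\mathbf I ,
$$

where $\mathbf d$ is the part of $\boldsymbol\Gamma\boldsymbol\delta$ perpendicular to $z$, so that $|\mathbf d|^2=\boldsymbol\delta^{\mathsf T}\mathbf P\boldsymbol\delta$.

The transformation $\exp(-i\mu\sin(2\pi f_Lt)I_z)$ removes the modulation exactly. It multiplies $I_+$ by $\sum_kJ_k(\mu)e^{2\pi ikf_Lt}$. Odd orders in $\mathbf d$ do not shift the levels, and second-order perturbation theory gives the splitting

$$
\tilde\epsilon=\epsilon+\mathbf v\cdot\boldsymbol\delta+\tfrac12\chi(\epsilon+\mathbf v\cdot\boldsymbol\delta)\,\boldsymbol\delta^{\mathsf T}\mathbf P\boldsymbol\delta+O(\delta^4),\qquad
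\chi(x)=\sum_{k=-\infty}^{\infty}\frac{J_k^2(\mu)}{x+kf_L}. \tag{A1}
$$

Pairing $k$ with $-k$ shows that $\epsilon\chi(\epsilon)=\xi$, as defined in Eq. (5).

A tone along $c$ is transverse to $z$ and acquires the same Bessel factors. Retaining the co-rotating $k=0$ component of the near-resonant tone gives

$$
w=f+\sqrt{(\tilde\epsilon-f)^2+\Omega^2}. \tag{A2}
$$

At $\boldsymbol\delta=0$, its derivatives are

$$
\nabla w=\kappa\mathbf v,\qquad \nabla\nabla^{\mathsf T} w=\frac{\kappa}{\epsilon}\left(\xi\mathbf P+\zeta\mathbf v\mathbf v^{\mathsf T}\right).
$$

Inserting these into Eq. (2) and using $\epsilon\mathbf v=\boldsymbol\Gamma^2\mathbf B_0$ gives Eqs. (6) and (7).

The small parameter of the RWA is $\eta=1-\kappa^2$. By Eq. (8), $\Delta=O(\eta)$ and $\Omega=O(\eta^{3/2})$. The discarded components have detunings that stay finite as $\eta\to0$, so they shift $\tilde\epsilon$ by $O(\eta^3)$. The coupling $\Omega$ depends on $\boldsymbol\delta$ only at second order, because $I_c$ has no diagonal elements in the unperturbed basis. The errors are therefore $O(\eta^3)$ in the gradient and $O(\eta^2)$ in the Hessian.

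These errors do not create new conditions. Choose a representation in which $I_c$ is imaginary and the in-plane spin operators are real. For the drive (4), complex conjugation combined with $t\to-t$ reverses $\delta_c$ and leaves everything else unchanged. Thus $\nu$ is even in $\delta_c$ at every order of perturbation theory, and only two gradient and four Hessian components can be nonzero.

The six drive parameters control these six components independently:

- The $\kappa_l$ control the gradient, because $\mathbf v_X$ and $\mathbf v_Y$ are not parallel.
- The $\zeta_l$ control the $nn$ and $ns$ elements, for the same reason.
- The $\xi_l$ control the $ss$ and $cc$ elements, because $\mathbf P_X$ and $\mathbf P_Y$ are not proportional.

For small $\eta$, the corrections are therefore absorbed by retuning.

## Appendix B: Evaluation of the operating point

**Longitudinal tone.** At $B_0=26.20$ mT, we have $\epsilon_X=1.22385$ MHz and $\epsilon_Y=0.66536$ MHz. We take $f_L=1.38883$ MHz and $B_L/B_0=0.6802$. Equation (5) then gives the following values.

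| Level | $\lambda$ | $\mu$ | $J_0$ | $J_1$ | $J_2$ | $\xi$ |
|---|---|---|---|---|---|---|
| X1 | 0.88121 | 0.59940 | 0.91218 | 0.28644 | 0.04358 | 0.2609 |
| Y1 | 0.47908 | 0.32587 | 0.97363 | 0.16078 | 0.01316 | 0.9325 |

These are the required $\xi_l$. The derivatives of $\ln(1-\xi_X)$ and $\ln(1-\xi_Y)$ are $(0.92,\,0.98)$ with respect to $\ln\mu_X^2$ and $(4.4,\,0.38)$ with respect to $\lambda_X^2$. The solution is therefore regular.

**Transverse tones.** Equation (8) gives $(\Delta_X,\Omega_X)=(118.7,\,38.9)$ kHz and $(\Delta_Y,\Omega_Y)=(65.0,\,21.4)$ kHz. The amplitudes in Table III follow from $B_l=2\Omega_l/[\gamma_{l,c}J_0(\mu_l)]$.

**Discarded components.** These have couplings $\Omega'=\gamma_{l,c}B_jJ_k(\mu_l)/2$ and detunings $\Delta'=\epsilon_l\pm f_j+kf_L$, with $j=X,Y$. The most important is tone X acting on Y1, with $\Omega'=39$ kHz and $\Delta'=-440$ kHz. The closest has $\Omega'=3.5$ kHz and $\Delta'=-123$ kHz.

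The sums $\sum\Omega'^2/2\Delta'$ shift the splittings by $+0.9$ kHz for X1 and $-1.1$ kHz for Y1, and change their slopes by at most 0.5%. Before retuning, Table III would thus leave a gradient of order 10 Hz/G and a curvature of order 1 Hz/G².

**Cubic term.** Expanding Eqs. (A1) and (A2) with $\zeta=1$, the cubic part of $w/2$ is

$$
-\frac{p\kappa^2}{\Delta}(\mathbf v\cdot\boldsymbol\delta)^3+p\,(\chi+\epsilon\chi')\,(\mathbf v\cdot\boldsymbol\delta)\,\boldsymbol\delta^{\mathsf T}\mathbf P\boldsymbol\delta .
$$

With $|\mathbf v_X|=50.3$ MHz/T and $|\mathbf v_Y|=48.1$ MHz/T, the first term has magnitude up to 0.19 Hz/G³ for X1 and 0.55 Hz/G³ for Y1. The two vectors are 80° apart. For unit vectors $\hat{\boldsymbol\delta}$, we have

$$
0.19|\hat{\mathbf v}_X\cdot\hat{\boldsymbol\delta}|^3+0.55|\hat{\mathbf v}_Y\cdot\hat{\boldsymbol\delta}|^3\le0.19(\hat{\mathbf v}_X\cdot\hat{\boldsymbol\delta})^2+0.55(\hat{\mathbf v}_Y\cdot\hat{\boldsymbol\delta})^2\le0.56 .
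$$

In the second term, $\chi+\epsilon\chi'$ equals $-4.17$ MHz⁻¹ for X1 and $-0.06$ MHz⁻¹ for Y1, which adds less than 0.03 Hz/G³. The total is below 0.6 Hz/G³.

## Appendix C: Proof of the theorem

**Part (a).** First-order perturbation of $U_l$ gives $\nabla w_l=\boldsymbol\Gamma_l\mathbf m_l$, where $\mathbf m_l$ is the time average of $2\langle\mathbf I\rangle$ in the selected Floquet state. Since $|\mathbf m_l|\le1$, setting the gradient of Eq. (2) to zero yields Eq. (10).

**Parts (b)–(d).** We control the Taylor expansion of the propagator, as is done in robust pulse design [13,14]. Steps 1 and 2 adapt standard controllability arguments [15,16] and the averaging used in dynamical decoupling [17]. Step 3 uses the usual scaling argument for nilpotent groups [18]. The point specific to our problem is that the required phase grows in proportion to $T$, and must be generated within that same time $T$.

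Label the spins by $j=1,\dots,n$, with $n=2$ for one site and $n=4$ for both. By Table I, the $\boldsymbol\Gamma_j$ are invertible and the $\boldsymbol\Gamma_j^2$ are pairwise distinct.

Let $\mathcal G_k$ be the group of smooth $SU(2)^n$-valued functions of $\boldsymbol\delta$, taken modulo terms of degree greater than $k$, and let $\mathcal G=\mathcal G_N$. This is a connected, finite-dimensional Lie group. Its Lie algebra $\mathfrak g$ consists of polynomials of degree at most $N$ with coefficients in $\mathfrak k=\mathfrak{su}(2)^n$.

Fix $B_{\max}>0$. Let $R(t)\subset\mathcal G$ be the set of propagators of piecewise constant, zero-mean drives with duration $t$ and amplitude at most $B_{\max}$. Concatenation gives $R(t)R(t')\subset R(t+t')$.

**Step 1: $R(t_0)$ has nonempty interior for every $t_0>0$.**

We add the pulse area $\int\mathbf B_{\rm rf}\,dt$ as a state variable, obtaining an analytic control system on $\mathcal G\times\mathbb R^3$. The Sussmann–Jurdjevic theorem [15] states that the set reachable at a fixed positive time has nonempty interior if the control generators, together with all iterated brackets of drift and control generators, span the tangent space. We verify this condition.

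The spin parts of the control generators are $(-2\pi i\,\boldsymbol\Gamma_j\mathbf e\cdot\mathbf I_j)_j$, with $\mathbf e\in\mathbb R^3$. The algebra they generate projects onto each factor $\mathfrak{su}(2)$. Because $\mathfrak{su}(2)$ is simple, the projection onto two factors $j,j'$ is either surjective or the graph of a rotation $O$. The latter would imply $\boldsymbol\Gamma_{j'}=O\boldsymbol\Gamma_j$ and hence $\boldsymbol\Gamma_{j'}^2=\boldsymbol\Gamma_j^2$, which is excluded.

For each $j'\ne j$, there are thus elements that vanish in factor $j'$ and are arbitrary in factor $j$. Their nested brackets vanish in all factors except $j$, and span that factor. We obtain all of $\mathfrak k$. Brackets have no area component, so $\mathfrak k$ and $\mathbb R^3$ are obtained separately.

The $\boldsymbol\delta$-dependent part of the drift is $-2\pi i\sum_i\delta_i\,\boldsymbol\Gamma_j\mathbf e_i\cdot\mathbf I_j$ in factor $j$, and its three coefficients are linearly independent. Repeated brackets with factor $j$ annihilate the other factors. Their linear combinations act on factor $j$ as arbitrary $3\times3$ matrices, since the rotation generators generate the full matrix algebra. We therefore obtain every element linear in $\boldsymbol\delta$. Further brackets give all higher degrees, because $[\mathfrak k,\mathfrak k]=\mathfrak k$. The span is thus $\mathfrak g\oplus\mathbb R^3$.

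Now take an interior point of the set reachable at time $t_0/2$. The nearby points with the same pulse area form an open subset of $\mathcal G$. Following each of the corresponding drives by one fixed drive of duration $t_0/2$ and opposite area gives a nonempty open set $\mathcal O\subset R(t_0)$.

**Step 2: every compact subset of $\mathcal G$ lies in $R(t)$ for all sufficiently large $t$.**

The set $S=\bigcup_{m\ge1}\mathcal O^m$ is an open semigroup. We show by induction that its image $S_k$ is all of $\mathcal G_k$.

The group $\mathcal G_0=SU(2)^n$ is compact, so the closure of $S_0$ is a subgroup. It has interior points and therefore equals the connected group $\mathcal G_0$. Since $S_0$ is open and dense, $gS_0^{-1}$ meets $S_0$ for every $g$. Hence $S_0=\mathcal G_0$.

Assume that $S_{k-1}=\mathcal G_{k-1}$. The kernel $V$ of $\mathcal G_k\to\mathcal G_{k-1}$ is the vector space of homogeneous $\mathfrak k$-valued polynomials of degree $k$. The set $C=S_k\cap V$ is nonempty, open and closed under addition. If it contains a ball of radius $\rho$ about $c_0$, it contains the ball of radius $m\rho$ about $mc_0$ for every positive integer $m$.

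Let $u$ run over the identity and the three $\pi$ rotations of all spins about $x$, $y$ and $z$. Choose $g_u,g_u'\in S_k$ whose images in $\mathcal G_{k-1}$ are $u$ and $u^{-1}$. Then $a_u=g_ug_u'$ lies in $V$, and

$$
g_u\,c\,g_u'=\mathrm{Ad}_u\,c+a_u\in C\qquad\text{for all }c\in C .
$$

We add these four elements, taking $c=mc_0$ in three of them and letting $c$ range over the ball about $mc_0$ in the fourth. Since $\sum_u\mathrm{Ad}_u=0$, the set $C$ contains the ball of radius $m\rho$ about $\sum_ua_u$, for every $m$. Thus $C=V$, and $S_k=\mathcal G_k$.

In particular, some $\mathcal O^m$ contains the identity. It is a neighborhood $\mathcal U$ of the identity contained in $R(t_1)$, with $t_1=mt_0$. The open sets $\mathcal U^q$ increase to $\mathcal G$, so every compact set lies in $R(qt_1)$ for all large integers $q$.

For other durations, write $t=qt_1+s$ with $0\le s<t_1$, and $g=[gF(s)^{-1}]F(s)$, where $F(s)\in R(s)$ is free evolution. The bracketed elements stay in a compact set, which completes the step.

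**Step 3: a nonlinear phase of size $T$ costs only a time $O(\sqrt T)$.**

Let $\psi(\boldsymbol\delta)$ be a homogeneous polynomial of degree $k$, with $2\le k\le N$. The elements of $\mathcal G$ that equal the identity at $\boldsymbol\delta=0$ form a connected subgroup, whose Lie algebra is generated by the elements linear in $\boldsymbol\delta$. By Chow's theorem [18], the exponentials of a bracket-generating subspace generate a connected group. Hence

$$
e^{-2\pi i\psi I_{z,j}}=e^{L_1}\cdots e^{L_q}
$$

for finitely many $L_i$ linear in $\boldsymbol\delta$. Substituting $\boldsymbol\delta\to T^{1/k}\boldsymbol\delta$, with $T$ measured in a fixed unit, gives

$$
e^{-2\pi iT\psi I_{z,j}}=e^{T^{1/k}L_1}\cdots e^{T^{1/k}L_q}.
$$

Each factor is a product of $\lceil T^{1/k}\rceil$ elements of a fixed compact set. By Step 2, the left side is reachable in a time $O(T^{1/k})$, which is at most $O(\sqrt T)$.

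**Step 4: construction of one period.**

For each site, choose a solution of Eq. (10) with $|\mathbf m_l|<1$, and let $\bar\kappa=\max_j|\mathbf m_j|<1$. We aim for $U_j=\exp(-2\pi iTw_jI_z)$, with

$$
w_X=\frac1{2T}+\mathbf m_X\cdot\boldsymbol\Gamma_X\boldsymbol\delta-2\boldsymbol\delta^{\mathsf T}\mathbf Q\boldsymbol\delta,\qquad
w_Y=\frac1{2T}+\mathbf m_Y\cdot\boldsymbol\Gamma_Y\boldsymbol\delta . \tag{C1}
$$

The eigenvalues at $\boldsymbol\delta=0$ are $\mp i$ and thus distinct. By Eq. (10), inserting Eq. (C1) into Eq. (2) makes $\nu$ independent of $\boldsymbol\delta$. It therefore suffices to show that this element of $\mathcal G$ belongs to $R(T)$ for some $T$.

*Case (c) with $\mathbf B_0\ne0$.* Write $\mathbf m_j=\kappa_j\boldsymbol\Gamma_j\mathbf B_0/|\boldsymbol\Gamma_j\mathbf B_0|$. A fixed element $Z\in\mathcal G$ diagonalizes the free evolution:

$$
Z^{-1}F(t)Z=\left(e^{-2\pi it\,\epsilon_j(\boldsymbol\delta)I_z}\right)_j,\qquad \epsilon_j(\boldsymbol\delta)=|\boldsymbol\Gamma_j(\mathbf B_0+\boldsymbol\delta)| . \tag{C2}
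$$

We apply this evolution for a total time $\bar\kappa T$. Spin $j$ is inverted after the time $(\bar\kappa+\kappa_j)T/2$, and the inversion is undone at the end. The inversions and the factors $Z^{\pm1}$ are a bounded number of fixed group elements. By Step 2, they are realized exactly in $\mathcal G$ within a time $O(1)$.

The result is $\exp[-2\pi iT\kappa_j\epsilon_j(\boldsymbol\delta)I_z]$, whose linear term agrees with Eq. (C1). The constant term is corrected in a time $O(1)$ by Step 2. The terms of degree 2 to $N$ are corrected in a time $O(\sqrt T)$ by Step 3.

The total duration is $\bar\kappa T+O(\sqrt T)$. Because $\bar\kappa<1$, the unused part of the period becomes arbitrarily long as $T$ increases. By Step 2, it can be filled with a drive that realizes the identity. The target is therefore in $R(T)$.

*Case (c) with $\mathbf B_0=0$.* We take $\mathbf m_j=0$ and omit the first stage.

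*Case (b).* Write $\mathbf m_j=\kappa_j\hat{\mathbf u}_j$ with unit vectors $\hat{\mathbf u}_j$, and allow larger amplitudes. By Step 1 and Chow's theorem, the drift-free system reaches any constant element of $SU(2)^n$ with zero pulse area. Compressing such a drive in time, at fixed areas, approximates that element arbitrarily well in $\mathcal G$ and in an arbitrarily short time.

We alternate short free evolutions with $\pi$ rotations about the $\hat{\mathbf u}_j$. By the Lie product formula, and after constant rotations taking $\hat{\mathbf u}_j$ to $z$, this approximates the right side of Eq. (C2) with $\epsilon_j(\boldsymbol\delta)$ replaced by $\hat{\mathbf u}_j\cdot\boldsymbol\Gamma_j(\mathbf B_0+\boldsymbol\delta)$. For a sufficiently large amplitude, the error lies in $\mathcal U$ and is removed exactly in the additional time $t_1$. This evolution thus costs a time $t+O(1)$, and the construction of case (c) applies unchanged.

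Taking $n=4$ throughout proves part (d). ∎
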